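# A short proof of Morgan's uncertainty principle for electromagnetic Schrödinger evolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang and Wang proved that a solution of an electromagnetic Schrödinger equation with Morgan-type decay at two times vanishes. We give a short, self-contained proof. It uses Duhamel's formula, the explicit free propagator in one dimension, and the maximum of a continuous function on a square. It needs no Carleman inequality, commutator estimate or gradient bound. It also gives an explicit absolute constant under weaker hypotheses.

## 1. Introduction

Write points of $\mathbb R^n$ as $X=(x,y)\in\mathbb R\times\mathbb R^{n-1}$, and consider

$$
i\partial_tu+\Delta_Au=V(X,t)u\quad\text{in }\mathbb R^n\times[0,1],\qquad \Delta_A=(\nabla-iA(X))^2. \tag{1}
$$

Here $A$ is real, $V$ is complex, and $B_{jk}=\partial_jA_k-\partial_kA_j$ is the magnetic field. Throughout, $1<p<2$ and $1/p+1/q=1$.

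### Previous results

Morgan's uncertainty principle for the Fourier transform [M] was extended to higher dimensions in [BDJ]; one-sided versions are due to Nazarov [N]. Escauriaza, Kenig, Ponce and Vega [EKPV] proved a dynamical version for (1) with $A=0$, including a variant with decay in one coordinate. For $A\ne0$, the Hardy case $p=q=2$ was treated in [BFGRV, CF]. The Morgan case is the following theorem.

**Theorem (Huang–Wang [HW, Theorem 1.1]).** *Let $n\ge3$. Assume that $B_{1k}=0$ for all $k$ and that $X^tB$ is bounded. Assume that the transversal-gauge potential $\tilde A$ is well defined, with $\tilde A$ and each $\partial_j\tilde A_j$ bounded. Let $V$ be bounded, with $\|V\|_{L^1([0,1];L^\infty(|X|>R))}\to0$ as $R\to\infty$. There is $N_p>0$ such that every solution $u\in C([0,1];L^2)$ of (1) with*

$$
e^{\alpha^p|X|^p/p}u(0)\in L^2,\qquad e^{\beta^q|X|^q/q}u(1)\in L^2,\qquad \alpha,\beta>0,\quad \alpha\beta>N_p,
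$$

*vanishes identically.*

The proof in [HW], the only one I know, follows [EKPV]. It uses:

- the Appell transformation;
- a weighted energy estimate based on Calderón's commutator theorem;
- a superposition of linear weights that produces the weight $e^{\gamma|X|^p}$;
- a weighted gradient bound, obtained from a magnetic virial identity and parabolic regularization;
- a magnetic Carleman inequality and a cutoff argument.

Recent related work [SWZZ, FSWZZ] also rests on Carleman inequalities. Neither [EKPV] nor [HW] gives a value for $N_p$.

### What is new

The main contribution is a proof that needs none of the five steps above. It yields the following stronger statement.

**Theorem 1.** *Let $n\ge1$, and let $A\in L^2_{\rm loc}(\mathbb R^n;\mathbb R^n)$ satisfy $B_{1k}=0$ in distributions for all $k$. Let $V$ be bounded, and suppose that*

$$
\lim_{R\to\infty}\int_0^1W_R(t)\,dt=0,\qquad\text{where }W_R(t)=\|V(\cdot,t)\|_{L^\infty(x>R)}. \tag{2}
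$$

*Let $u\in C([0,1];L^2(\mathbb R^n))$ solve (1), and suppose that for some $\alpha,\beta>0$,*

$$
\int_{x>0}\Big(|u(X,0)|^2e^{2(\alpha x)^p/p}+|u(X,1)|^2e^{2(\beta x)^q/q}\Big)\,dX<\infty. \tag{3}
$$

*If $\alpha\beta\ge350$, then $u\equiv0$.*

As usual, $-\Delta_A$ is the self-adjoint operator of the form $\|(\nabla-iA)g\|_2^2$, and solutions satisfy Duhamel's formula. This covers the setting of [HW], where the operator is realized in the transversal gauge. Passing to that gauge changes neither $|u|$ nor $B$. In it the potential and its divergence are bounded, so the operator has domain $H^2$ and distributional solutions also satisfy Duhamel's formula.

Theorem 1 therefore contains the Huang–Wang theorem, with $N_p=350$ for every $p$ and $n$. It requires decay only in a half-space. It imposes no size condition on $B$, so constant fields in $\mathbb R^3$ are allowed. I have not tried to optimize the constant.

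### The idea

The condition $B_{1k}=0$ separates the variables and removes the magnetic field. We then study $\log\|e^{\lambda x}u(t)\|$ on a square of parameters $(\lambda,t)$, and touch its graph from above with a paraboloid. At the contact point, varying $\lambda$ shows that $e^{\lambda x}u(t)$ is concentrated on an interval. Varying $t$ shows that its free evolution at a later time is also concentrated on an interval. If $\alpha\beta$ is large, the two intervals are too short to be compatible with the dispersive estimate.

Several ingredients have precedents. Estimating one part of a solution forward in time and the other part backward is due to Kenig, Ponce and Vega [KPV]. Our time-dependent weights are those that the Appell transformation, used in [EKPV], makes stationary. Choosing a linear weight to force concentration is in the spirit of Wolff [W]. The final inequality is the elementary uncertainty principle of Donoho and Stark [DS]. No result from these papers is assumed.

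## 2. Removing the magnetic field

Define

$$
\chi(x,y)=\int_0^1\!\!\int_z^xA_1(x',y)\,dx'\,dz,\qquad A'_k(y)=\int_0^1A_k(z,y)\,dz\quad(k\ge2).
$$

Since $\partial_kA_1=\partial_1A_k$, we have $A-\nabla\chi=(0,A'(y))$. This is immediate for smooth $A$, and follows in general by mollifying $A$. In particular $\chi\in H^1_{\rm loc}$. The product rule, applied to the quadratic form, gives

$$
e^{-i\chi}\Delta_Ae^{i\chi}=\partial_x^2+\Delta_{A'}.
$$

Here $\Delta_{A'}$ is self-adjoint on $\mathcal H=L^2(\mathbb R^{n-1}_y)$ and does not depend on $x$. (If $n=1$, take $\mathcal H=\mathbb C$ and $\Delta_{A'}=0$.) Put

$$
v(t)=e^{-it\Delta_{A'}}e^{-i\chi}u(t),\qquad F(t)=-ie^{-it\Delta_{A'}}e^{-i\chi}V(t)u(t),\qquad U(t)=e^{it\partial_x^2}.
$$

We regard $v(t)$ and $F(t)$ as $\mathcal H$-valued functions of $x$, and write $\|\cdot\|$ for the norm of $L^2(\mathbb R;\mathcal H)$. Duhamel's formula becomes

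$$
v(t)=U(t-t')v(t')+\int_{t'}^tU(t-\sigma)F(\sigma)\,d\sigma,\qquad t,t'\in[0,1], \tag{4}
$$

where

$$
U(\theta)g(x)=(4\pi i\theta)^{-1/2}\int_{\mathbb R}e^{i(x-x')^2/(4\theta)}g(x')\,dx'. \tag{5}
$$

The passage from $u$ to $v$ preserves the $\mathcal H$-norm at each $x$. Let $M=\|V\|_\infty$ and $C_0=M\sup_t\|v(t)\|$. For every nondecreasing weight $w(x)\ge0$ and every $R$, we therefore have

$$
\|wF(t)\|\le M\|wv(t)\|,\qquad \|wF(t)\|\le C_0w(R)+W_R(t)\|wv(t)\|. \tag{6}
$$

Finally, set

$$
E(\lambda,t)=\|e^{\lambda x}v(t)\|,\qquad\lambda\ge0.
$$

By (3) and Young's inequality, there is a constant $C_1$ such that

$$
E(\lambda,0)\le C_1e^{(\lambda/\alpha)^q/q},\qquad E(\lambda,1)\le C_1e^{(\lambda/\beta)^p/p}. \tag{7}
$$

The magnetic field plays no further role.

## 3. Two consequences of Duhamel's formula

The first lemma is only qualitative, so crude constants suffice.

**Lemma 2.** *For each $\lambda>0$, $\sup_{t\in[0,1]}E(\lambda,t)<\infty$. Moreover, $E$ is continuous on $(0,\infty)\times[0,1]$.*

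*Proof.* Let $m(\zeta)=\pi^{-1/2}\int_0^\infty e^{-(\zeta+s)^2}ds$. This entire function satisfies

$$
m(\zeta)+m(-\zeta)=1,\qquad |m(\xi+i\eta)|\le e^{\eta^2-\max(\xi,0)^2}.
$$

For $0\le\pm t\le1$, let $P_\pm(t)$ be the Fourier multiplier with symbol $m(\pm\zeta)e^{-it\zeta^2}$. Since $|e^{-it(\xi+i\eta)^2}|=e^{2t\xi\eta}$, this symbol is bounded by $C=e^{2\lambda^2}$ on the strip $0\le\eta\le\lambda$. The Fourier transform of $e^{\lambda x}g$ is $\hat g(\xi+i\lambda)$. A contour shift and Plancherel's theorem therefore give, for $g\in L^2$,

$$
\|P_\pm(t)g\|\le C\|g\|,\qquad\|e^{\lambda x}P_\pm(t)g\|\le C\|e^{\lambda x}g\|.
$$

Let $w_k=\min(e^{\lambda x},k)$. Apply the first bound to the part of $g$ where $e^{\lambda x}>k$, and the second to the rest. This yields $\|w_kP_\pm(t)g\|\le2C\|w_kg\|$.

Now write $v=m(D)v+m(-D)v$, where $D=-i\partial_x$. Use (4) with $t'=0$ for the first term and with $t'=1$ for the second:

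$$
v(t)=P_+(t)v(0)+P_-(t-1)v(1)+\int_0^tP_+(t-\sigma)F(\sigma)\,d\sigma-\int_t^1P_-(t-\sigma)F(\sigma)\,d\sigma.
$$

By (6), the finite number $S_k=\sup_t\|w_kv(t)\|$ satisfies

$$
S_k\le2C\Big(E(\lambda,0)+E(\lambda,1)+C_0e^{\lambda R}+S_k\int_0^1W_R\Big).
$$

By (2), we can choose $R$ with $2C\int_0^1W_R\le\frac12$. Absorbing the last term and letting $k\to\infty$ proves the bound.

Continuity follows from $v\in C([0,1];L^2)$ and the tail estimate $\|1_{x>L}e^{\lambda x}v(t)\|\le e^{-L}E(\lambda+1,t)$. ∎

**Lemma 3.** *Let $T>1$, $\rho>0$ and $\ell(t)=\rho/(T-t)$. If $c\in\mathbb R$, $t,t'\in[0,1]$ and $\pm(t'-t)\ge0$, then*

$$
\big\|1_{\pm(x-c)>0}\,U(T-t)\big[e^{\ell(t)(x-c)}v(t)\big]\big\|
\le\|e^{\ell(t')(x-c)}v(t')\|+\Big|\int_t^{t'}\|e^{\ell(\sigma)(x-c)}F(\sigma)\|\,d\sigma\Big|.
$$

*Proof.* Let $\theta>0$, and suppose that $e^{\lambda x}g\in L^2$ for all $\lambda\ge0$. Then $e^{\lambda x}g\in L^1$ for all $\lambda>0$, so the integral (5) defines a holomorphic function in the upper half-plane. Expanding the square in its exponent gives

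$$
e^{\rho(x-c)/\theta}\,(U(\theta)g)(x+2i\rho)=e^{-i\rho^2/\theta}\,U(\theta)\big[e^{\rho(x-c)/\theta}g\big](x). \tag{8}
$$

Letting $\rho\downarrow0$ in (8) shows that this holomorphic function has boundary value $U(\theta)g$ in $L^2_{\rm loc}$.

By Lemma 2 and (6), this applies to $v(\sigma)$ and $F(\sigma)$, with bounds uniform in $\sigma$. On the real line, (4) gives

$$
U(T-t)v(t)=U(T-t')v(t')+\int_{t'}^tU(T-\sigma)F(\sigma)\,d\sigma.
$$

A holomorphic function with zero $L^2_{\rm loc}$ boundary value vanishes, because its extension by zero is entire. Hence the same identity holds at the points $x+2i\rho$.

Multiply it there by $1_{\pm(x-c)>0}\,e^{\ell(t)(x-c)}$ and take norms in $x$. Since $\ell$ is increasing, this factor is at most $e^{\ell(\sigma)(x-c)}$ for every $\sigma$ between $t$ and $t'$. Applying (8) to each term and using the unitarity of $U$ proves the lemma. ∎

## 4. Proof of Theorem 1

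Suppose that $v\not\equiv0$. We show that $\alpha\beta<350$.

By (4), (6) and Gronwall's inequality, $v(1)\ne0$. By continuity, there are $c_0,L>0$ such that $\|1_{x>-L}v(t)\|\ge c_0$ for $t$ near $1$. For these $t$,

$$
E(\lambda,t)\ge c_0e^{-L\lambda}\qquad(\lambda\ge0). \tag{9}
$$

Let $K$ be a large parameter, and put

$$
a=\alpha K^{1/q},\qquad b=\beta K^{1/p},\qquad\tau=a/b,\qquad T=1+\tau.
$$

Then $ab=\alpha\beta K$. As $K\to\infty$, we have $b=o(K)$ and $\tau\to0$, since $1<p<q$. On the square $Q=[\frac13,1]^2$ define

$$
h(r,s)=\log E(brs,t_s),\qquad t_s=T-\tau/s\in[1-2\tau,1].
$$

For large $K$, the function $h$ is finite and continuous, by Lemma 2 and (9). For each $r$ we use Lemma 3 with $\rho=ar$, so that

$$
\ell(0)\le a,\qquad\ell(t)\le b\ \text{ on }[0,1],\qquad\ell(t_s)=brs.
$$

**Step 1: the oscillation of $h$ is at most $K$.** Fix $R>0$ with $\int_0^1W_R\le\frac12$. Let $S=\sup_tE(\ell(t),t)$, which is finite by Lemma 2. Apply Lemma 3 with $c=0$, once with $t'=0$ and once with $t'=1$, and add the results. By (6) and (7),

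$$
S\le C_1e^{K/q}+C_1e^{K/p}+C_0e^{bR}+\tfrac12S.
$$

Thus $h\le K/p+O(b)$ on $Q$. On the other hand, (9) gives $h\ge\log c_0-Lb$. Hence, for large $K$,

$$
\max_Qh-\min_Qh\le K. \tag{10}
$$

**Step 2: choosing the weight and the time.** From now on, let $(r,s)$ be a point of $Q$ at which

$$
h(r,s)-10K\big[(r-\tfrac23)^2+(s-\tfrac23)^2\big]
$$

is largest. By (10), its distance from the centre of $Q$ is at most $10^{-1/2}<\frac13$.

Put $\delta=(10K)^{-1/2}$. For large $K$ and $|\varepsilon|\le\delta$, the points $(r+\varepsilon,s)$ and $(r,s+\varepsilon)$ lie in $Q$. Maximality gives

$$
h(r+\varepsilon,s)-h(r,s)\le1+\varepsilon bs\,x_I, \tag{11}
$$

$$
h(r,s+\varepsilon)-h(r,s)\le1+\varepsilon br\,x_J, \tag{12}
$$

where $x_I=20K(r-\frac23)/(bs)$ and $x_J=20K(s-\frac23)/(br)$. Define

$$
g=e^{-h(r,s)}e^{brsx}v(t_s),\qquad\theta=T-t_s=\frac a{bs},
$$

so that $\|g\|=1$. Define also the intervals

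$$
I=\Big\{x:|x-x_I|\le\frac3{\delta bs}\Big\},\qquad J=\Big\{x:|x-x_J|\le\frac3{\delta br}\Big\}.
$$

**Step 3: $g$ is concentrated on $I$, and $U(\theta)g$ on $J$.** Inequality (11) with $\varepsilon=\pm\delta$ says that

$$
\|e^{\pm\delta bs(x-x_I)}g\|\le e.
$$

So $g$ has norm at most $e^{-2}<\frac16$ on each of the two half-lines outside $I$.

Next, let $c=x_J\pm3/(\delta br)$ be an endpoint of $J$. For $0\le\pm\varepsilon\le\delta$ and $\sigma=t_{s+\varepsilon}$, inequality (12) gives

$$
e^{brsc-h(r,s)}\|e^{\ell(\sigma)(x-c)}v(\sigma)\|
=e^{h(r,s+\varepsilon)-h(r,s)-\varepsilon brc}\le e^{1-3|\varepsilon|/\delta}.
$$

Apply Lemma 3 with $t=t_s$ and $t'=t_{s\pm\delta}$, and multiply by $e^{brsc-h(r,s)}$. Using the last display, the first bound in (6), and $|t'-t|\le2\tau$, we obtain, for large $K$,

$$
\|1_{\pm(x-c)>0}U(\theta)g\|\le e^{-2}+2eM\tau\le\tfrac16.
$$

Since $\sqrt2/6<\frac14$, we have shown that

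$$
\|1_{\mathbb R\setminus I}\,g\|\le\tfrac14,\qquad\|1_{\mathbb R\setminus J}\,U(\theta)g\|\le\tfrac14. \tag{13}
$$

**Step 4: the dispersive estimate.** The kernel in (5) has modulus $(4\pi\theta)^{-1/2}$. By (13) and the Cauchy–Schwarz inequality,

$$
1=\|U(\theta)g\|\le\tfrac14+\tfrac14+\|1_JU(\theta)1_Ig\|\le\frac12+\Big(\frac{|I|\,|J|}{4\pi\theta}\Big)^{1/2}.
$$

Therefore $\pi\theta\le|I|\,|J|$, that is,

$$
\frac{\pi a}{bs}\le\frac{36}{\delta^2b^2rs}=\frac{360K}{b^2rs}.
$$

Since $r\ge\frac13$, it follows that

$$
\alpha\beta=\frac{ab}K\le\frac{1080}\pi<350.
$$

This proves Theorem 1, and with it the theorem of Huang and Wang. ∎
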